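\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\B}{{\mathcal{B}}}

\begin{document}

\title[Local constructions of $(2,\ell)$-tight graphs]{Local Inductive Constructions of $(2,\ell)$-tight Graphs and Rigidity on Surfaces of Type $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nixon and Owen constructed the simple $(2,1)$-tight graphs using five moves. We show that three suffice: the two Henneberg moves and a local capping move. Each adds a single vertex and deletes at most one edge, and the only base graph is $K_5\setminus e$. The same method constructs the simple $(2,2)$-tight graphs and, with three more bounded moves, the simple $(2,0)$-tight graphs. We also solve the rigidity problem associated with the last class. On any connected analytic surface without continuous symmetries, such as an ellipsoid with three distinct axes, a generic framework is minimally infinitesimally rigid if and only if its graph is $(2,0)$-tight and contains no $K_5$.
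\end{abstract}
\maketitle

\section{Introduction}

In this paper we strengthen the inductive characterisation of simple $(2,1)$-tight graphs, and we extend both it and the corresponding rigidity theorem to $(2,0)$-tight graphs.

\begin{defn}
Let $\ell\in\{0,1,2\}$. A graph $G=(V,E)$ is {\rm $(2,\ell)$-sparse} if each non-empty $X\subseteq V$ spans at most $2|X|-\ell$ edges. It is {\rm $(2,\ell)$-tight} if in addition $|E|=2|V|-\ell$.
\end{defn}

These counts govern bar-joint frameworks in $\bR^3$ whose joints are confined to a surface. The \emph{type} of a surface is the dimension of the space of infinitesimal isometries of $\bR^3$ that are tangent to it everywhere. A circular cylinder has type $2$, a circular cone or a torus has type $1$, and an ellipsoid with three distinct axes has type $0$. Laman's theorem \cite{Lam} deals with the plane. Nixon, Owen and Power showed that, apart from small complete graphs, the generically minimally rigid graphs are the simple $(2,2)$-tight graphs on the cylinder \cite{NOP}, and the simple $(2,1)$-tight graphs on irreducible algebraic surfaces of type $1$ \cite{NOP2}.

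Their proofs use inductive constructions in which every graph is simple. If loops and parallel edges are allowed then moves of Henneberg type are enough, by a theorem of Fekete and Szeg\H{o} \cite{FS}. For simple graphs the known results are as follows. Here $K_5\setminus e$ is $K_5$ with one edge deleted, $K_4\sqcup K_4$ is the union of two copies of $K_4$ with a common edge, and the moves are described in Section \ref{moves}.

\begin{thm}[Nixon and Owen \cite{NO}, Nixon, Owen and Power \cite{NOP2}]\label{known}
The following conditions on a simple graph $G$ are equivalent:
\begin{enumerate}
\item $G$ is $(2,1)$-tight,
\item $G$ can be built from $K_5\setminus e$ or $K_4\sqcup K_4$ using Henneberg 1, Henneberg 2, edge-to-$K_3$, vertex-to-$K_4$ and edge joining moves,
\item $G$ can be built from $K_5\setminus e$ using Henneberg 1, Henneberg 2, vertex-to-$4$-cycle, vertex-to-$K_4$ and edge joining moves.
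\end{enumerate}
\end{thm}

Condition (2) is from \cite{NO} and condition (3) from \cite{NOP2}. In both, one step may redistribute arbitrarily many edges or combine two arbitrarily large graphs. Our main result replaces the last three moves in either list by one \emph{capping move}, which deletes an edge leaving a triangle and adds a vertex adjacent to that triangle. Its applicability is decided next to the triangle, with no test of sparsity. We also bound the size of the moves in (3).

\begin{thm}\label{21theorem}
The following conditions on a simple graph $G$ are equivalent:
\begin{enumerate}
\item $G$ is $(2,1)$-tight,
\item $G$ can be built from $K_5\setminus e$ using Henneberg 1, Henneberg 2 and capping moves,
\item $G$ can be built from $K_5\setminus e$ using Henneberg 1 and Henneberg 2 moves, vertex-to-$4$-cycle moves transferring one edge, vertex-to-$K_4$ moves transferring at most two edges, and edge joining moves in which one of the two graphs is $K_5\setminus e$.
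\end{enumerate}
None of the three moves in {\rm(2)} can be omitted.
\end{thm}

The same proof reduces the four moves used in \cite{NO,NOP2} for $(2,2)$-tight graphs to three.

\begin{thm}\label{22theorem}
The following conditions on a simple graph $G$ with at least one edge are equivalent:
\begin{enumerate}
\item $G$ is $(2,2)$-tight,
\item $G$ can be built from $K_4$ using Henneberg 1, Henneberg 2 and capping moves.
\end{enumerate}
\end{thm}

The case $\ell=0$ was raised at the end of \cite{NO}. Constructions are known for two subclasses. Bories, Jolivet and Fouquet \cite{BJF} treated $4$-regular graphs. McCourt and Nixon \cite{MN} treated the simple $(2,0)$-tight graphs all of whose proper subgraphs are $(2,1)$-sparse, using eleven base graphs, Henneberg 2 moves, $X$-replacements and several sum operations. We treat the whole class.

Let $\B$ be the set of simple $(2,0)$-tight graphs which are the union of two copies of $K_5\setminus e$. It has six members: $K_5$, two graphs in which the copies share a $K_4$, and three in which they share a single vertex.

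\begin{thm}\label{20theorem}
The following conditions on a simple graph $G$ are equivalent:
\begin{enumerate}
\item $G$ is $(2,0)$-tight,
\item $G$ can be built from a disjoint union of members of $\B$ using Henneberg 1, Henneberg 2, capping, $X$-replacement and edge-to-$(K_5\setminus e)$ moves, and vertex-to-$K_4$ moves transferring at most four edges.
\end{enumerate}
\end{thm}

Rigidity on surfaces of type $0$ is discussed in \cite{NO,NOP2}, and Jackson, McCourt and Nixon \cite{JMN} record it as an open problem for the ellipsoid. The count alone is not sufficient, since $K_5$ is $(2,0)$-tight and is dependent in $\bR^3$. We show that there is no other obstruction.

\begin{thm}\label{surface}
Let $\M\subset\bR^3$ be a connected real analytic surface of type $0$, let $G$ be a simple graph and let $(G,p)$ be generic on $\M$. The following are equivalent:
\begin{enumerate}
\item $(G,p)$ is minimally infinitesimally rigid on $\M$,
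\item $G$ is $(2,0)$-tight and contains no copy of $K_5$.
\end{enumerate}
\end{thm}

The closest earlier result is that of Cruickshank, Guler, Jackson and Nixon \cite{CGJN}, who obtained the same condition when each joint is confined to its own generic plane. There the planes can be chosen independently of the joints. On a given surface they are determined by the joints, and this is the difficulty in Theorem \ref{surface}. We use their reduction to $4$-regular graphs by means of loops, which avoids having to show that $X$-replacement preserves rigidity.

Section \ref{moves} introduces the moves and shows that they preserve tightness. Section \ref{construction} proves Theorems \ref{21theorem}, \ref{22theorem} and \ref{20theorem}. Its central step is Lemma \ref{structure}, which produces a copy of $K_4$ or $K_5\setminus e$ that is weakly attached to the rest of the graph. Section \ref{frameworks} proves Theorem \ref{surface}, and Section \ref{further} lists some remaining questions.

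\section{Simple $(2,\ell)$-tight Graphs}\label{moves}

Throughout, $\ell\in\{0,1,2\}$, and graphs are simple until Section \ref{frameworks}. As in \cite{NO} we put $f(H)=2|V(H)|-|E(H)|$, so that
\[ f(H_1\cup H_2)+f(H_1\cap H_2)=f(H_1)+f(H_2). \]
For a vertex set $X$ we write $f(X)$ for the value on the induced subgraph. This set function is submodular. An edge \emph{leaves} $X$ if exactly one of its ends is in $X$, and \emph{meets} $X$ if at least one is. We often identify a complete subgraph with its vertex set.

A non-empty set $X$ in a $(2,\ell)$-sparse graph is \emph{tight} if $f(X)=\ell$. We use three standard facts.
\begin{enumerate}
\item[(F1)] The union of two intersecting tight sets is tight.
\item[(F2)] A vertex $y$ outside a tight set $X$ has at most two neighbours in $X$. If it has two then $X+y$ is tight.
\item[(F3)] A $(2,\ell)$-tight graph with an edge has minimum degree at least $2$, and its degrees satisfy $\sum_x(d(x)-4)=-2\ell$. It is connected if $\ell\geq1$, and its components are $(2,0)$-tight if $\ell=0$.
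\end{enumerate}

The \emph{Henneberg 1 move} adds a vertex with two distinct neighbours. The \emph{Henneberg 2 move} deletes an edge $ab$ and adds a vertex adjacent to $a$, $b$ and one further vertex. An \emph{$X$-replacement} \cite{TW} deletes two disjoint edges and adds a vertex adjacent to their four ends. The \emph{edge-to-$(K_5\setminus e)$ move} deletes an edge $xy$, adds a new copy of $K_5\setminus e$ with non-adjacent vertices $v,w$, and adds the edges $xv,yw$. The \emph{edge joining move} connects two disjoint $(2,1)$-tight graphs by one edge.

To \emph{transfer} an edge $xy$ from $x$ to a new vertex $x'$ is to replace it by $x'y$. The \emph{vertex-to-$K_4$ move} adds three vertices forming a $K_4$ with an existing vertex $x$, and transfers some edges from $x$ to them. The \emph{vertex-to-$4$-cycle move} adds a vertex $x'$ adjacent to two neighbours of $x$, and transfers some of the other edges from $x$ to $x'$. The \emph{edge-to-$K_3$ move} is the same except that $x'$ is made adjacent to $x$ and to one neighbour of $x$.

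\begin{defn}\label{capdef}
Let $T$ be a triangle of $G$ and let $by$ be an edge with $b\in T$ and $y\notin T$. Suppose that one of the following holds:
\begin{enumerate}
\item[(C1)] $y$ is adjacent to all three vertices of $T$,
\item[(C2)] in $G-y$, either at most two edges leave $T$, or all edges leaving $T$ have the same end in $T$,
\item[(C3)] $\ell\leq1$ and, in $G-y$, the triangle $T$ lies in a $K_4$ which is left by at most one edge.
\end{enumerate}
The {\rm capping move} deletes $by$ and adds a vertex whose neighbours are the three vertices of $T$.
\end{defn}

Under (C1) this is a vertex-to-$4$-cycle move at $y$ transferring one edge, and that case occurs in the proof in \cite{NOP2}. Some restriction such as (C1)--(C3) is needed, for otherwise the move could delete a bridge of a $(2,1)$-tight graph.

\begin{lem}\label{forward}
The Henneberg moves, $X$-replacement, the vertex-to-$K_4$ move and the capping move take simple $(2,\ell)$-tight graphs to simple $(2,\ell)$-tight graphs. For $\ell=0$ so does the edge-to-$(K_5\setminus e)$ move.
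\end{lem}

\begin{proof}
Each move preserves simplicity and the value of $f$ on the whole graph, and adds no edge between old vertices. So we need only check sparsity for sets containing a new vertex. Write $f'$ for the count after the move.

For the Henneberg moves and $X$-replacement, if the new vertex $v$ has $j$ neighbours in a set $X$ of old vertices then $X$ spans at least $j-2$ deleted edges. Hence $f'(X+v)\geq f(X)$. For the vertex-to-$K_4$ move at $x$, suppose that $X$ intersects the new $K_4$ in a non-empty set $S$. Since $f'(S)\geq2$, we have $f'(X)\geq f((X\setminus S)+x)$. For the edge-to-$(K_5\setminus e)$ move, if $X$ is a set of old vertices and $S$ is a non-empty set of new ones, then $f'(X\cup S)\geq f(X)+f'(S)-1\geq0$.

For the capping move, $f'(X+v)<\ell$ is possible only if $X$ is a tight set of $G$ with $T\subseteq X$ and $y\notin X$. Under (C1) this contradicts (F2). Under (C2) let $S=T$ in the first alternative, and in the second let $S$ consist of two vertices of $T$ with no leaving edge in $G-y$. Under (C3) let $S$ be the $K_4$, which lies in $X$ by (F2). In these three cases at most $5$, $3$ and $7$ edges of $G-y$ meet $S$, which is always fewer than $2|S|$. Also $f(S)>\ell$, so $S\neq X$. Thus $X\setminus S$ is non-empty and $f(X\setminus S)<f(X)=\ell$, a contradiction.
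\end{proof}

\section{Construction Theory}\label{construction}

We now show that every simple $(2,\ell)$-tight graph can be reduced to base graphs. The \emph{base graphs} are $K_4$ for $\ell=2$, $K_5\setminus e$ for $\ell=1$, and the members of $\B$ for $\ell=0$. An inverse move is \emph{allowable} if its result is simple and $(2,\ell)$-tight. Deleting a vertex of degree $2$ is always allowable.

For $\ell=1,2$ the first lemma is \cite[Lemma 3.1]{NO}.

\begin{lem}\label{deg3}
Let $v$ be a vertex of degree $3$ in a $(2,\ell)$-tight graph. Then either $v$ lies in a $K_4$ or there is an allowable inverse Henneberg 2 move at $v$.
\end{lem}

\begin{proof}
Let the neighbours of $v$ be $a,b,c$, with $a,b$ non-adjacent. If no move is allowable then each non-adjacent pair of neighbours lies in a tight set avoiding $v$. Let $X$ be such a set for $a,b$. If $c$ is adjacent to both $a$ and $b$ then $X\cup\{c\}$ is tight by (F2). Otherwise a second such set $Y$ contains $c$ and one of $a,b$, and $X\cup Y$ is tight by (F1). Either way $v$ has three neighbours in a tight set avoiding it, contrary to (F2).
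\end{proof}

When $v$ does lie in a $K_4$, we can instead add an edge with only one end among its neighbours.

\begin{lem}\label{uncap}
Let $G$ be $(2,\ell)$-tight and let $v$ be a vertex of degree $3$ whose neighbours form a triangle $T$. Let $Q$ be either $T$ or a $K_4$ in $G-v$ containing $T$. Suppose that $y\notin Q+v$ has a neighbour in $Q$ and is not adjacent to $b\in T$. Then $G-v+by$ is simple and $(2,\ell)$-tight.
\end{lem}

\begin{proof}
If not, some tight set $X$ avoiding $v$ contains $b$ and $y$. Let $a\in Q$ be a neighbour of $y$. It is also a neighbour of $b$, so $X\cup\{a\}$ is tight by (F2). This set contains two vertices of $Q$, so $X\cup Q$ is tight by repeated use of (F2). But $v$ has three neighbours in $X\cup Q$, a contradiction.
\end{proof}

The work lies in choosing $v$ and $y$ so that one of (C1)--(C3) holds in $G-v+by$. Call a copy of $K_4$ \emph{isolated} if no vertex outside it has two or more neighbours in it. A \emph{cluster} is a connected component of the union of all subgraphs isomorphic to $K_5\setminus e$. A \emph{piece} is an isolated $K_4$ or a cluster.

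\begin{lem}\label{pieces}
In a $(2,\ell)$-tight graph each cluster is a copy of $K_5\setminus e$ or, if $\ell=0$, of a member of $\B$. The pieces are induced subgraphs and are pairwise edge-disjoint.
\end{lem}

\begin{proof}
Non-empty proper subgraphs of $K_5\setminus e$ have $f\geq2$. So if a copy $Y$ of $K_5\setminus e$ intersects a subgraph $H$ without being contained in it, then $f(H\cup Y)\leq f(H)-1$. A cluster is therefore a single copy, or a union of two copies with $f=0$. In the second case it is induced by sparsity. In the first it is induced because $K_5$ contains several copies of $K_5\setminus e$.

Distinct clusters are disjoint. If $K$ is an isolated $K_4$ then every triangle with an edge in $K$ lies in $K$. In $K_4$ and in $K_5\setminus e$, any two edges are linked by a sequence of triangles in which consecutive triangles share an edge. Hence $K$ shares no edge with another copy of $K_4$ or with a copy of $K_5\setminus e$.
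\end{proof}

For a vertex $x$ of a piece $P$, let $d_P(x)$ be its degree in $P$, and put
\[ o_P(x)=d(x)-d_P(x),\qquad \delta(P)=\sum_{x\in V(P)}\min\{2,o_P(x)\}. \]
The next lemma refines the count over disjoint subgraphs that is used in \cite{NO,NOP2} to find an inverse edge joining move. Our pieces may share vertices, and the truncation at $2$ is what allows for this.

\begin{lem}\label{structure}
Let $G$ be a connected $(2,\ell)$-tight graph with at least one edge. Suppose that $G$ is not a base graph and has no allowable inverse Henneberg move. Then one of the following holds:
\begin{enumerate}
\item[(a)] the neighbours of some vertex of degree $3$ form a triangle $T$, and some vertex outside $T$ has exactly two neighbours in $T$,
\item[(b)] some isolated $K_4$ has $\delta\leq3$,
\item[(c)] some induced $K_5\setminus e$ contains a vertex of degree $3$ in $G$ and is left by exactly one edge or, if $\ell=0$, by one or two edges,
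\item[(d)] $\ell=0$ and some isolated copy $K$ of $K_4$ has $\delta(K)=4$ and $o_K(x)\leq4$ for all $x\in K$,
\item[(e)] $\ell=0$, $G$ is $4$-regular and every piece is a copy of $K_5\setminus e$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (a), (b) and (c) fail. The minimum degree is at least $3$, and each vertex of degree $3$ lies in a $K_4$ by Lemma \ref{deg3}. If that $K_4$ is not isolated then, as (a) fails, it lies in a $K_5\setminus e$. So every vertex in the set $V_0$ of vertices belonging to no piece has degree at least $4$.

For a vertex $x$ of a piece $P$ put
\[ w(x,P)=d_P(x)-4+\min\{2,o_P(x)\}. \]
If $P$ is the only piece containing $x$ then $w(x,P)\leq d(x)-4$, with equality only if $o_P(x)\leq2$. If $x$ lies in $m\geq2$ pieces then, since they are edge-disjoint,
\[ \sum_{P\ni x}w(x,P)\leq\sum_{P\ni x}(d_P(x)-2)\leq d(x)-2m\leq d(x)-4. \]
Here equality requires that $m=2$ and that each edge at $x$ lies in one of the two pieces. The sum of $w(x,P)$ over the vertices of $P$ is $\delta(P)-2f(P)$. Hence (F3) gives
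\begin{equation}\label{count}
\sum_{x\in V_0}(d(x)-4)+\sum_P\bigl(\delta(P)-2f(P)\bigr)\leq-2\ell.
\end{equation}

Every term on the left is non-negative. For an isolated $K_4$ this is because (b) fails. Every cluster has $\delta\geq1$, since $G$ is connected and is not a base graph. So a cluster in $\B$ contributes a positive term. A cluster $K_5\setminus e$ with $\delta=1$ would be left by exactly one edge and would satisfy (c), so these clusters have $\delta\geq2$.

It follows that $\ell=0$, that every term in \eqref{count} is zero, and that equality holds at every vertex. In particular no cluster is in $\B$. If there is an isolated copy $K$ of $K_4$ then $\delta(K)=4$. For $x\in K$, either $o_K(x)\leq2$ or $o_K(x)$ is the degree of $x$ in one other piece, which is at most $4$. This is (d).

Otherwise the pieces are disjoint copies of $K_5\setminus e$. Each has $\delta=2$ and $o_P\leq2$, so is left by exactly two edges. As (c) fails, there is one of these at each of its two non-adjacent vertices. The vertices of $V_0$ have degree $4$, so (e) holds.
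\end{proof}

\begin{lem}\label{capexists}
In cases {\rm(a)}, {\rm(b)} and {\rm(c)} of Lemma \ref{structure}, $G$ has an allowable inverse capping move.
\end{lem}

\begin{proof}
In each case we apply Lemma \ref{uncap} and check Definition \ref{capdef} in $G'=G-v+by$. Note that $G'-y=G-v-y$.

In case (a) let $v$ be the vertex of degree $3$, let $Q=T$, let $y$ have exactly two neighbours in $T$, and let $b$ be the third vertex of $T$. Then (C1) holds.

In case (b) the isolated $K_4$ has a vertex $v$ with no leaving edge. Let $Q=T$ be the triangle on its other vertices, and let $o_1\geq o_2\geq o_3$ be the numbers of edges leaving the $K_4$ at those vertices. Since $G$ is connected and is not $K_4$, we have $o_1\geq1$. If $o_1=1$, let $y$ be the outer end of any leaving edge. Then at most two edges of $G'-y$ leave $T$. If $o_1\geq2$ then $\delta\leq3$ forces $o_2\leq1$ and $o_3=0$. Let $y$ be the outer end of the leaving edge at the second vertex if there is one, and of any leaving edge otherwise. Then all edges of $G'-y$ leaving $T$ do so at the first vertex. In both situations $y$ has just one neighbour in $T$, so $b$ can be chosen, and (C2) holds.

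In case (c) let $v$ be the vertex of degree $3$, let $Q$ be the $K_4$ on the other four vertices of the copy, and let $y$ be the outer end of a leaving edge. As $y$ has at most two neighbours in $Q$, we can choose $b$. At most one edge of $G'-y$ leaves $Q$, and $\ell\leq1$ because $G$ contains $K_5\setminus e$. So (C3) holds.
\end{proof}

\begin{lem}\label{contract}
Let $K$ be an isolated $K_4$ in a $(2,\ell)$-tight graph $G$. Then the graph $G/K$ obtained by contracting $K$ to a vertex is simple and $(2,\ell)$-tight. In cases {\rm(b)} and {\rm(d)} of Lemma \ref{structure}, $G$ arises from $G/K$ by a vertex-to-$K_4$ move transferring at most two and at most four edges respectively.
\end{lem}

\begin{proof}
The graph $G/K$ is simple because $K$ is isolated, and each of its vertex sets has the same value of $f$ as its preimage in $G$. Let $o_1\geq\dots\geq o_4$ be the values of $o_K$. Regarding the first vertex as the old one, the move transfers $o_2+o_3+o_4$ edges. If $o_2\leq1$ this number is less than $\delta(K)$, or is zero. If $o_2\geq2$ then we are in case (d), $o_3=o_4=0$, and the number is $o_2\leq4$.
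\end{proof}

It remains to consider $4$-regular graphs. The argument is close to those in \cite{BJF} and \cite[Section 2]{MN}, and is included for completeness.

\begin{lem}\label{regular}
In case {\rm(e)} of Lemma \ref{structure}, $G$ has an allowable inverse $X$-replacement or an allowable inverse edge-to-$(K_5\setminus e)$ move.
\end{lem}

\begin{proof}
Both inverse moves preserve $4$-regularity, and every $4$-regular graph is $(2,0)$-tight, so only simplicity is at issue. Assume that no inverse $X$-replacement is allowable.

Suppose that a vertex $z$ outside a $K_4$ has exactly two neighbours $r,s$ in it. The other two neighbours of $z$ are adjacent to neither $r$ nor $s$, so there is an allowable move at $z$, a contradiction. Since no $K_4$ is isolated, every $K_4$ therefore lies in a $K_5\setminus e$.

For any vertex $v$, each of the three pairings of its neighbours contains an edge. So the neighbours contain a triangle, or one of them, $u$, is adjacent to the other three, $a,b,c$. If there is no triangle then the neighbours of $a$ are $u,v$ and two vertices adjacent to neither $u$ nor $v$, which gives an allowable move at $a$. Hence every vertex lies in a $K_4$, and the clusters partition $V(G)$.

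Each cluster is left by one edge at each of its two non-adjacent vertices, and by no other edge. So the outer ends $x,y$ of the two edges leaving a given cluster are distinct and non-adjacent. Deleting that cluster and adding $xy$ is allowable.
\end{proof}

\begin{proof}[Proof of Theorems \ref{21theorem}, \ref{22theorem} and \ref{20theorem}]
In each theorem $(2)\Rightarrow(1)$ follows from Lemma \ref{forward}. For $(1)\Rightarrow(2)$ use induction on the number of vertices. If some component is not a base graph, then Lemmas \ref{structure}--\ref{regular} provide an allowable inverse move from the relevant list in that component.

In Theorem \ref{21theorem}, $(3)\Rightarrow(1)$ follows from Theorem \ref{known}. For $(1)\Rightarrow(3)$ use induction and Lemma \ref{structure} again. In case (a) the capping move of Lemma \ref{capexists} is a vertex-to-$4$-cycle move transferring one edge. In case (b) apply Lemma \ref{contract}. In case (c), deleting the copy of $K_5\setminus e$ removes five vertices and ten edges, so it leaves a $(2,1)$-tight graph, from which $G$ is obtained by edge joining.

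Finally, consider $K_5$ with one edge subdivided, $K_{3,5}$ and $K_4\sqcup K_4$. All three are $(2,1)$-tight. The first has no vertex of degree $3$. The second has no vertex of degree $2$ and no triangle. The third has no vertex of degree $2$, and its vertices of degree $3$ lie in copies of $K_4$. So the last move in a construction as in (2) must be a Henneberg 1, a Henneberg 2 and a capping move respectively.
\end{proof}

\section{Frameworks on Surfaces}\label{frameworks}

In this section we prove Theorem \ref{surface}. A \emph{Killing field} is a vector field $\kappa(x)=Sx+c$ on $\bR^3$ with $S$ skew-symmetric. Let $\M$ be a connected real analytic surface of type $0$, so that no non-zero Killing field is tangent to $\M$ everywhere.

A \emph{looped graph} is a simple graph together with any number of loops. A \emph{placement} $p$ assigns a point $p_a\in\M$ to each vertex $a$ and a vector in $\bR^3$ to each loop. A \emph{flex} is a family $u$ of tangent vectors $u_a\in T_{p_a}\M$ such that the \emph{strain}
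\[ s_{ab}(u)=(p_a-p_b)\cdot(u_a-u_b) \]
vanishes for each edge $ab$, and $u_a$ is orthogonal to the vector of each loop at $a$. The framework $(G,p)$ is \emph{independent} if these linear conditions on $\bigoplus_aT_{p_a}\M$ are independent, and \emph{infinitesimally rigid} if its only flex is zero. It is thus minimally infinitesimally rigid exactly when it is independent and there are $2|V|$ conditions. We call $p$ \emph{generic} if the conditions for each subgraph have the largest possible rank, and we call $G$ \emph{independent} or \emph{rigid} if some placement is independent or infinitesimally rigid.

By analyticity, neither the type nor these largest ranks change when $\M$ is replaced by a connected coordinate patch. We may therefore assume that $\M$ has an analytic unit normal $\nu$. Theorem \ref{surface} also covers irreducible real algebraic surfaces of type $0$, since a non-singular patch of such a surface is Zariski dense in it.

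We say \emph{almost all} to mean outside the zero set of a non-zero analytic function. A lower bound on the rank of an analytic matrix which holds at one point holds at almost all points. For a Killing field $\kappa$ put $g_\kappa(x)=\nu(x)\cdot\kappa(x)$, a function on $\M$. We need four observations.
\begin{enumerate}
\item[(S1)] Almost all points of $\M$ lie off any given plane, since a planar surface does not have type $0$.
\item[(S2)] On any non-zero space of Killing fields, the condition $g_\kappa(x)=0$ is non-trivial for almost all $x$. So for almost all choices of six points, only the zero Killing field is tangent at all six.
\item[(S3)] Almost all placements are in \emph{general position}, meaning that $\det(\nu(p_a),p_a-p_b,p_a-p_c)\neq0$ for all distinct $a,b,c$. To see this take $p_b,p_c$ near $p_a$ in independent tangent directions.
\item[(S4)] For almost all $x,y,z\in\M$, the Killing fields with $g_\kappa(x)=g_\kappa(y)=g_\kappa(z)=0$ and $(dg_\kappa)_x=0$ form a space of dimension $1$. Indeed, the translation along $\nu(x)$ and the rotations about tangent lines at $x$ show that the three conditions at $x$ are independent. Now apply (S2) twice.
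\end{enumerate}

We first determine when a flex extends to a new vertex with three neighbours. Let $A=\{a,b,c\}$ be placed in general position. For $x\in\M$ put $\lambda_a(x)=\det(\nu(x),x-p_b,x-p_c)$, define $\lambda_b,\lambda_c$ by cyclic permutation, and for tangent vectors $u=(u_a,u_b,u_c)$ put
\[ L^A_x(u)=\sum_{i\in A}\lambda_i(x)\,(x-p_i)\cdot u_i. \]
Let $D(x)=\det(x-p_a,x-p_b,x-p_c)$, which vanishes only on the plane through the three points. Cramer's rule gives $\sum_i\lambda_i(x)(x-p_i)=D(x)\nu(x)$. Hence
\begin{equation}\label{shift}
L^A_x(u)=\sum_{i\in A}\lambda_i(x)\,(x-p_i)\cdot(u_i-\xi)\qquad\text{for all }\xi\in T_x\M.
\end{equation}

\begin{lem}\label{three}
The functionals $L^A_x$ have the following properties.
\begin{enumerate}
\item If some $\lambda_i(x)\neq0$, then $u$ extends to a new vertex at $x$ adjacent to $a,b,c$ if and only if $L^A_x(u)=0$. The extension is unique.
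\item Every linear combination of $s_{ab}$ and $s_{ac}$ equals $\lim_{\tau\to0}\tau^{-1}L^A_{x(\tau)}$ for some smooth curve $x(\tau)$ in $\M$ with $x(0)=p_a$.
\item If $u$ is the restriction of a Killing field $\kappa$ then $L^A_x(u)=D(x)g_\kappa(x)$.
\item If $L^A_x(u)=0$ for all $x\in\M$ then $u=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the map $\xi\mapsto((x-p_i)\cdot\xi)_{i\in A}$ from $T_x\M$ to $\bR^3$ is injective. Its image is therefore the whole plane orthogonal to $(\lambda_i(x))_{i\in A}$.

For (2), let $t=x'(0)$, and in \eqref{shift} take $\xi$ to be the orthogonal projection of $u_a$ onto $T_{x(\tau)}\M$. The term with $i=a$ is $O(\tau^2)$, and the limit is
\[ \det(\nu(p_a),t,p_a-p_c)\,s_{ab}-\det(\nu(p_a),t,p_a-p_b)\,s_{ac}. \]
By general position the pair of coefficients takes every value as $t$ ranges over $T_{p_a}\M$.

Property (3) follows from Cramer's rule and $(x-p_i)\cdot\kappa(p_i)=(x-p_i)\cdot\kappa(x)$.

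For (4), property (2) at $a$ and at $b$ shows that all three strains vanish. The points are not collinear, so $u$ is the restriction of a Killing field $\kappa$. By (3) and (S1), $g_\kappa$ vanishes identically. Hence $\kappa=0$.
\end{proof}

The next lemma is a form of the limit argument behind Whiteley's vertex splitting \cite{Whi90}. Similar limits are used on surfaces in \cite{NOP2}. For an edge $vv'$ of a simple graph $G$, let $G/vv'$ be the simple graph obtained by contracting it and merging parallel edges.

\begin{lem}\label{split}
Let $p$ be a placement of $G$ with $p_v=p_{v'}=x$ which induces an infinitesimally rigid placement of $G/vv'$. Let $Z$ be the space of flexes of $(G-vv',p)$. Then $u\mapsto u_{v'}-u_v$ is injective on $Z$. If $\dim Z\leq1$ then $G$ is rigid.
\end{lem}

\begin{proof}
A member of $Z$ with $u_v=u_{v'}$ is a flex of $G/vv'$, and so is zero. If $\dim Z\leq1$ we can choose a non-zero $t\in T_x\M$ such that $t\cdot(u_{v'}-u_v)\neq0$ for all non-zero $u\in Z$. Move $v'$ along a curve $x(\tau)$ in $\M$ with $x(0)=x$ and $x'(0)=t$, and divide the condition for $vv'$ by $\tau$. As $\tau\to0$ the linear system for flexes of $G$ converges to one with only the zero solution. So it has only the zero solution for small $\tau\neq0$.
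\end{proof}

Two graphs need separate treatment. For the second we use the description of flexes of bipartite frameworks by quadrics, due to Bolker and Roth \cite{BR} and Whiteley \cite{Whi84}, and we derive the case we need.

\begin{lem}\label{small}
The octahedron $K_{2,2,2}$ and the graph $K_{4,4}$ are rigid.
\end{lem}

\begin{proof}
Let $vv'$ be an edge of the octahedron, and let $c,d$ be the common neighbours of its ends. Contracting it gives $K_5\setminus e$. Place this graph on $\M$ with the contracted vertex at $x$, with no four points coplanar and with $p_c$ off the tangent plane at $x$. It is then infinitesimally rigid in $\bR^3$. Choose $t\in T_x\M$ outside the span of $x-p_c$ and $x-p_d$. If velocities in $\bR^3$ satisfy $t\cdot(u_{v'}-u_v)=0$ and the other eleven edge conditions, then $u_v=u_{v'}$, so they come from a Killing field. These twelve conditions on $\bR^{18}$ are thus independent. Moving $v'$ as in Lemma \ref{split}, we see that the twelve edge conditions on $\bR^{18}$ are independent for some, and so for almost all, placements on $\M$. For almost all placements every flex therefore comes from a Killing field, and is zero by (S2).

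Now place the two parts of $K_{4,4}$ at $p_1,\dots,p_4$ and $x_1,\dots,x_4$, with the $p_i$ not coplanar. Below, $q$ denotes a polynomial of degree at most $2$ on $\bR^3$. Any such $q$ satisfies
\begin{equation}\label{quad}
2q(x)-2q(y)=(x-y)\cdot(\nabla q(x)+\nabla q(y)).
\end{equation}
The pairs $(\kappa,q)$ with $\kappa$ a Killing field and $q(p_1)=\dots=q(p_4)=0$ form a space of dimension $12$. If the affine field $\kappa+\nabla q$ vanishes at every $p_i$ then it is zero, so $q$ has zero Hessian, and then $q=0$ and $\kappa=0$. Hence any flex is given at the $p_i$ by $\kappa+\nabla q$ for some such pair. If $\xi$ is its value at $x_j$ then, by \eqref{quad}, the edge conditions at $x_j$ read
\[ (x_j-p_i)\cdot(\xi-\kappa(x_j)+\nabla q(x_j))=2q(x_j),\qquad i=1,\dots,4. \]
They force $\xi=\kappa(x_j)-\nabla q(x_j)$ and $q(x_j)=0$. It is therefore enough to show that the sixteen equations
\[ q(p_i)=q(x_i)=0,\quad \nu(p_i)\cdot(\kappa+\nabla q)(p_i)=0,\quad \nu(x_i)\cdot(\kappa-\nabla q)(x_i)=0 \]
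in $(\kappa,q)$ have only the zero solution for some, and so for almost all, choices of the eight points.

Choose $p_1,p_2$ so that the conditions $g_\kappa(p_1)=g_\kappa(p_2)=0$ are independent and $p_1-p_2$ is not normal to $\M$ at $p_1$. Choose non-zero tangent vectors $t_1,t_2$ at these points with $p_1-p_2$ outside the span of $t_1$ and $\nu(p_1)$. For $i=1,2$ let $x_i$ tend to $p_i$ in the direction $t_i$, and replace the equation $q(x_i)=0$ by the corresponding difference quotient. In the limit the equations with $i=1,2$ are equivalent to $g_\kappa(p_i)=0$ and
\begin{equation}\label{six}
q(p_i)=t_i\cdot\nabla q(p_i)=\nu(p_i)\cdot\nabla q(p_i)=0,\qquad i=1,2.
\end{equation}

The polynomials $q$ which vanish with their gradients at $p_1$ and $p_2$ are the quadratic forms in two affine functions defining the line $p_1p_2$. They form a space of dimension $3$ in a space of dimension $10$. So \eqref{quad} is the only linear relation among the values and gradients at $p_1,p_2$. By the choice of $t_1$, the six conditions \eqref{six} are independent, and their solutions form a space of dimension $4$. No non-zero solution vanishes on $\M$. Otherwise its gradient would vanish at $p_1$ and $p_2$, so its zero set would lie in two planes, contrary to (S1). Hence, for almost all $p_3,p_4,x_3,x_4$, the limiting system forces $q=0$. It then forces $\kappa=0$ by (S2). Nearby systems also have only the zero solution, as required.
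\end{proof}

Call a looped graph \emph{admissible} if it is $(2,0)$-sparse, with loops counted as edges, and contains no $K_5$. We prove by induction that admissible graphs are independent. The first step replaces a vertex by a loop at one of its neighbours, as in \cite{CGJN}.

\begin{lem}\label{low}
Let $G$ be admissible, and suppose that all admissible graphs with fewer vertices are independent. If some vertex $v$ is incident with at most three edges and loops in total, then $G$ is independent.
\end{lem}

\begin{proof}
If there are at most two conditions at $v$, we can extend an independent placement of $G-v$ in general position so that they are independent as conditions on $u_v$ alone. So suppose that there are three. By sparsity at most two are loops.

If every neighbour of $v$ lay in a tight set of $G-v$, then the union $X$ of these sets would be tight, since $\ell=0$, and we would have $f(X+v)=-1$. So adding a loop to $G-v$ at some neighbour $a$ of $v$ gives an admissible graph. Take an independent placement of this graph in general position. Then $G-v$ is independent and has a flex $u$ with $u_a\neq0$.

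It suffices to place $v$ so that its conditions have rank $2$ on $u_v$ and $u$ does not extend to $v$. The flex space of $G$ then has smaller dimension than that of $G-v$, so $G$ is independent. If $v$ has three neighbours, parts (1) and (4) of Lemma \ref{three} provide such a position. Otherwise put $v$ at a point $x$ for which its edge conditions are independent on $T_x\M$ and, using (S1), $(x-p_a)\cdot u_a\neq0$. Any extension of $u$ then has $u_v\neq0$. If $v$ has two loops, choose their vectors to span $T_x\M$. If it has one loop, the two edges determine $u_v$, and we take this as the vector of the loop.
\end{proof}

\begin{lem}\label{four}
Let $G\neq K_5$ be a connected $4$-regular simple graph, and suppose that all admissible graphs with fewer vertices are independent. Then $G$ is rigid, and hence independent.
\end{lem}

\begin{proof}
Let $G$ have $n\geq6$ vertices and suppose that it is not rigid. Exactly $2f(X)$ edges leave a vertex set $X$, so $f(X)\geq1$ for every non-empty proper subset $X$.

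Let $vv'$ be an edge in at most one triangle. Contracting it lowers $f$ by at most $1$ on any set containing $v$ and $v'$. So $f\geq0$ on all proper subsets of the vertex set of $G/vv'$. This graph has $2(n-1)$ edges if $vv'$ lies in a triangle, and one more edge otherwise. A $K_5$ in $G/vv'$ consists of the contracted vertex and a copy $Q$ of $K_4$ in $G-v-v'$, and
\begin{equation}\label{Q}
\text{each vertex of $Q$ has just one neighbour outside $Q$, namely $v$ or $v'$.}
\end{equation}

\medskip\noindent\emph{Step 1: no edge lies in exactly one triangle.}
Suppose that $vv'c$ is the only triangle on $vv'$. If $G/vv'$ has no $K_5$ then it is admissible, and so rigid. Take an infinitesimally rigid placement of it in general position. In the notation of Lemma \ref{split}, for $u\in Z$ the tangent vector $u_{v'}-u_v$ is orthogonal to $x-p_c$, which is not normal to $\M$. So $\dim Z\leq1$ and $G$ is rigid, a contradiction.

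There is therefore a $Q$ as in \eqref{Q}. It cannot contain $c$, so it consists of the four neighbours of $v$ and $v'$ outside the triangle. By \eqref{Q}, $c$ has no neighbour in $Q$. Hence $vc$ also lies in exactly one triangle. By the same argument the four neighbours of $v$ and $c$ outside the triangle form a copy $Q'$ of $K_4$. A neighbour of $v$ in $Q$ lies in $Q'$, and lies in only one $K_4$ avoiding $v$. So $Q'=Q$, which is impossible as $c$ has neighbours in $Q'$.

\medskip\noindent\emph{Step 2: edges in no triangle.}
Let $vv'$ be any edge in no triangle. Let $A$ be the set of neighbours of $v$ other than $v'$, let $B$ be the set of neighbours of $v'$ other than $v$, and let $H=G-v-v'$. Each $Q$ as in \eqref{Q} is a component of $H$ inside the six-element set $A\cup B$. So $G/vv'$ contains at most one $K_5$. Deleting one edge, from this $K_5$ if it exists, leaves an admissible graph with $2(n-1)$ edges. Thus $G/vv'$ is rigid.

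Fix a placement $p$ of $H$ in general position such that every triple satisfies (S4), every admissible graph on $V(H)$ is independent for suitable loop vectors, and $G/vv'$ is infinitesimally rigid for some, and so for almost all, positions $x$ of the contracted vertex. Since $H$ has $n-2$ vertices and $2n-7$ edges, its flex space $U$ has dimension $3$. We regard strains, $L^A_x$ and $L^B_x$ as functionals on $U$.

By Lemma \ref{three}(1), for almost all $x$ the space $Z$ of Lemma \ref{split} is isomorphic to $\ker L^A_x\cap\ker L^B_x$. As $G$ is not rigid, this has dimension at least $2$. By continuity,
\begin{equation}\label{dep}
L^A_x\text{ and }L^B_x\text{ are linearly dependent for every }x\in\M.
\end{equation}
We claim also that
\begin{equation}\label{inj}
\text{no non-zero }u\in U\text{ vanishes on }A.
\end{equation}
Adding a loop to $H$ at a vertex of $A$ gives an admissible graph, so some member of $U$ is non-zero on $A$. By Lemma \ref{three}(4), $L^A_x\neq0$ for almost all $x$. If $u\in U$ vanishes on $A$, then \eqref{dep} gives $L^B_x(u)=0$ for almost all $x$, and so for all $x$. Hence $u$ vanishes on $B$ too. It therefore extends by zero to a flex of $G/vv'$ for every $x$, and so $u=0$.

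\medskip\noindent\emph{Step 3: $f(X)\geq2$ for every non-empty proper subset $X$.}
Otherwise exactly two edges leave some set $X$. Let $vv'$ be one of them. It lies in at most one triangle, and so in none by Step 1. The other leaving edge misses one of its ends, say $v$. Replacing $X$ by its complement if necessary, assume that $v'\in X$. In the notation of Step 2 we then have $A\cap X=\emptyset$.

There are $2|X|+1$ edges of $G$ meeting $X$, and four of them are incident with $v'$. So at most $2|X|-3<2|X-v'|$ edges of $H$ meet $X-v'$. Hence $H$ has a non-zero flex supported on $X-v'$, contrary to \eqref{inj}. This completes the step, and shows in particular that $G$ contains no $K_5\setminus e$.

\medskip\noindent\emph{Step 4: if some edge lies in no triangle then $G=K_{4,4}$.}
Use the notation of Step 2. It is enough to show that every vertex of $A$ is adjacent to every vertex of $B$. Write $A=\{a,b,c\}$ and suppose that this fails for $a$. Let $H'$ be obtained from $H$ by adding all the missing edges from $a$ to $B$.

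We check that $H'$ is admissible. By Step 3 a set $X\subseteq V(H)$ can violate sparsity only if it spans three new edges. But then $B\subseteq X$, so in $G$ we have $f(X)=f(X+v')+1\geq3$. A $K_5$ in $H'$ would consist of $a$ and a $K_4$ of $G$, each vertex of which has its unique outside neighbour in $\{a,v'\}$. Since $G$ contains no $K_5\setminus e$, the vertex $a$ would have exactly two neighbours in this $K_4$. The edge from $a$ to either of them would lie in exactly one triangle, contrary to Step 1.

So the strains of the new edges are linearly independent on $U$. Taking $\xi=u_a$ in \eqref{shift} for the triple $B$ gives
\[ L^B_{p_a}=-\sum_{i\in B}\lambda_i(p_a)\,s_{ai}. \]
The coefficients are non-zero by general position, and the strains of edges of $H$ vanish on $U$. Therefore $L^B_{p_a}\neq0$.

By Step 1 the graph induced on $A$ has no vertex of degree $1$. So it has no edges or is a triangle.

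Suppose that it has no edges. Then $H+ab+ac$ is $(2,0)$-sparse by Step 3. It has no $K_5$, since a $K_5$ could use only one of the new edges and $G$ has no $K_5\setminus e$. So $s_{ab}$ and $s_{ac}$ are linearly independent on $U$. But letting $x\to p_a$ in \eqref{dep}, Lemma \ref{three}(2) shows that both are multiples of $L^B_{p_a}$. This is a contradiction.

Suppose instead that $A$ is a triangle. Each $u\in U$ agrees on $A$ with a unique Killing field $\kappa_u$, and the linear map $u\mapsto\kappa_u$ is injective by \eqref{inj}. Put $\gamma_x(u)=g_{\kappa_u}(x)$. By \eqref{dep}, Lemma \ref{three}(3), (S1) and continuity, $\gamma_x$ and $L^B_x$ are linearly dependent for every $x$. Also $\gamma_x=0$ for $x=p_a,p_b,p_c$. Let $x(\tau)$ be any smooth curve in $\M$ with $x(0)=p_a$. Dividing $\gamma_{x(\tau)}$ by $\tau$ and letting $\tau\to0$, we find that $u\mapsto(dg_{\kappa_u})_{p_a}(x'(0))$ is a multiple of $L^B_{p_a}$. So for all $u$ in the two-dimensional kernel of $L^B_{p_a}$, the function $g_{\kappa_u}$ vanishes at $p_a,p_b,p_c$ and has zero derivative at $p_a$. This contradicts (S4).

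\medskip\noindent\emph{Step 5: conclusion.}
By Steps 1 and 4 and Lemma \ref{small}, every edge lies in at least two triangles. The four neighbours of a vertex $v$ then induce a graph of minimum degree at least $2$, which contains a cycle $a_1a_2a_3a_4$. Since $G$ is connected and $n\geq6$, we may assume that $a_1$ has a neighbour $w\notin\{v,a_1,\dots,a_4\}$. As $w$ is not adjacent to $v$, the two triangles on $a_1w$ use $a_2$ and $a_4$. In the same way the triangles on $a_2w$ show that $w$ is adjacent to $a_3$. So $G$ is the octahedron, which is rigid by Lemma \ref{small}. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
An independent graph is $(2,0)$-sparse, because the edges spanned by a set $X$ give conditions on a space of dimension $2|X|$. It contains no $K_5$, because the ten edge conditions of a $K_5$ in $\bR^3$ have rank at most $9$.

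Conversely, let $G$ be an admissible looped graph. We show that it is independent by induction on $|V|$, and we may assume that it is connected. By Lemma \ref{low} we may also assume that each vertex is incident with at least four edges and loops. If there are $m$ loops then the total number of such incidences is at most $4|V|-m$. So $m=0$ and $G$ is $4$-regular, and Lemma \ref{four} applies.

Thus a generic framework is independent exactly when its graph is admissible. The theorem is the case of a simple graph with $2|V|$ edges.
\end{proof}

\section{Further Work}\label{further}

Our constructions concern only counts with leading coefficient $2$. We do not know whether, for each $k\geq3$ and $0\leq\ell\leq k$, the simple graphs that are tight for the count $k|V|-\ell$ can be built from finitely many base graphs by bounded moves which add vertices and always preserve tightness. When $\ell=0$ this would include a construction of all simple $2k$-regular graphs.

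The graphs arising in Theorem \ref{20theorem} may contain $K_5$ even when the final graph does not. It would be useful to have a version that stays within the $K_5$-free graphs. By Theorem \ref{surface} and Lemma \ref{forward}, each move in Theorem \ref{20theorem}, including $X$-replacement, preserves generic minimal infinitesimal rigidity on surfaces of type $0$, since none of them creates a $K_5$.

Finally, Lemma \ref{three} moves a joint along the surface towards one of its neighbours. It therefore does not apply when the joints are distributed among several surfaces, as for the unions of cones or tori considered in \cite{NO}.

\begin{thebibliography}{99}

\bibitem{BR} E.D. Bolker and B. Roth, When is a bipartite graph a rigid framework?, \emph{Pacific J. Math.} 90 (1980), 27--44.

\bibitem{BJF} F. Bories, J.-L. Jolivet and J.-L. Fouquet, Construction of $4$-regular graphs, in \emph{Combinatorial Mathematics (Marseille-Luminy, 1981)}, North-Holland, 1983, 99--118.

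\bibitem{CGJN} J. Cruickshank, H. Guler, B. Jackson and A. Nixon, Rigidity of linearly constrained frameworks, \emph{Int. Math. Res. Not.} (2020), arXiv:1804.00411.

\bibitem{FS} Z. Fekete and L. Szeg\H{o}, A note on $[k,l]$-sparse graphs, in \emph{Graph Theory in Paris}, Birkh\"auser, 2007, 169--177.

\bibitem{JMN} B. Jackson, T.A. McCourt and A. Nixon, Necessary conditions for the generic global rigidity of frameworks on surfaces, \emph{Discrete Comput. Geom.} 52 (2014), arXiv:1306.2346.

\bibitem{Lam} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{MN} T.A. McCourt and A. Nixon, A constructive characterisation of circuits in the simple $(2,1)$-sparse matroid, arXiv:1604.05226.

\bibitem{NO} A. Nixon and J.C. Owen, An inductive construction of $(2,1)$-tight graphs, \emph{Contrib. Discrete Math.} 9 (2014), no. 2, 1--16, arXiv:1103.2967.

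\bibitem{NOP} A. Nixon, J.C. Owen and S.C. Power, Rigidity of frameworks supported on surfaces, \emph{SIAM J. Discrete Math.} 26 (2012), arXiv:1009.3772.

\bibitem{NOP2} A. Nixon, J.C. Owen and S.C. Power, A characterisation of generically rigid frameworks on surfaces of revolution, \emph{SIAM J. Discrete Math.} 28 (2014), arXiv:1210.7073.

\bibitem{TW} T.-S. Tay and W. Whiteley, Generating isostatic frameworks, \emph{Structural Topology} 11 (1985), 21--69.

\bibitem{Whi84} W. Whiteley, Infinitesimal motions of a bipartite framework, \emph{Pacific J. Math.} 110 (1984), 233--255.

\bibitem{Whi90} W. Whiteley, Vertex splitting in isostatic frameworks, \emph{Structural Topology} 16 (1990), 23--30.

\end{thebibliography}

\end{document}
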